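\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\def\supp{\mathop{\rm supp}\nolimits}
\newcommand{\reg}{{\rm reg}}
\newcommand{\sing}{{\rm sing}}

\begin{document}
\begin{center}
{\large\bf
A short proof of the self-adjointness of the Schr\"odinger operator
with point interactions on uniformly separated clusters
}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Kaminaga, Mine and Nakano that
point interactions in $\mathbb{R}^d$ $(d=1,2,3)$, placed on uniformly
separated finite clusters, define a self-adjoint operator for all real
coupling constants. One convolution with a truncated fundamental solution
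splits each function in the operator domain into an $H^2$ function and
disjointly supported pieces, one for each cluster. The symmetry of the
operator then reduces to that of finite matrices. No approximation by
cut-off functions and no interior elliptic estimate is needed.
\end{abstract}

\section{Introduction}
Let $d\in\{1,2,3\}$, and let $\Gamma\subset\mathbb{R}^d$ have finitely many
points in each bounded set. We write $H_{\Gamma,\min}$ for the operator
$-\Delta$ in $L^2(\mathbb{R}^d)$ with domain
$C_0^\infty(\mathbb{R}^d\setminus\Gamma)$, and $H_{\Gamma,\max}$ for its
adjoint. Thus $u\in L^2(\mathbb{R}^d)$ lies in $D(H_{\Gamma,\max})$ exactly
when the distribution $-\Delta u$ agrees on $\mathbb{R}^d\setminus\Gamma$
with an $L^2$ function, and this function is $H_{\Gamma,\max}u$.

Given real numbers $\alpha=(\alpha_\gamma)_{\gamma\in\Gamma}$, the
Schr\"odinger operator with \textit{point interactions} $H_{\Gamma,\alpha}$
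is the restriction of $H_{\Gamma,\max}$ to the functions which satisfy, at
each $\gamma\in\Gamma$,
\begin{equation}
\label{bc}
\begin{array}{cl}
u(\gamma+0)=u(\gamma-0)=:u(\gamma),\quad
u'(\gamma+0)-u'(\gamma-0)=\alpha_\gamma u(\gamma) & (d=1),\\[1mm]
2\pi\alpha_\gamma u_{\gamma,0}+u_{\gamma,1}=0 & (d=2),\\[1mm]
-4\pi\alpha_\gamma u_{\gamma,0}+u_{\gamma,1}=0 & (d=3).
\end{array}
\end{equation}
Here $u_{\gamma,0}$ and $u_{\gamma,1}$ are the coefficients in the expansion
\begin{equation}
\label{expansion}
\begin{array}{ll}
u(x)=u_{\gamma,0}\log|x-\gamma|+u_{\gamma,1}+o(1) & (d=2),\\[1mm]
u(x)=u_{\gamma,0}|x-\gamma|^{-1}+u_{\gamma,1}+o(1) & (d=3)
\end{array}
\end{equation}
as $x\to\gamma$. The existence of all these boundary values will come out of
the proof.

The self-adjointness of $H_{\Gamma,\alpha}$ is classical when
$d_*:=\inf_{\gamma\neq\gamma'}|\gamma-\gamma'|$ is positive (see the book
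\cite{Al-Ge-Ho-Ho}). For $d=1$ and $d_*=0$, Shubin Christ--Stolz
\cite{Ch-St} show that it can fail, and Kostenko--Malamud \cite{Ko-Ma} give
a sufficient condition in terms of the gaps of $\Gamma$.
Kaminaga--Mine--Nakano \cite{Ka-Mi-Na} treat all three dimensions under the
following hypothesis on $(\Gamma)_R:=\bigcup_{\gamma\in\Gamma}B_R(\gamma)$,
where $B_R(x)$ is the open ball with center $x$ and radius $R$.

\begin{assumption}
\label{assumption_cluster}
For some $R>0$, the set $(\Gamma)_R$ has no unbounded connected component.
\end{assumption}

\noindent
The intersection of $\Gamma$ with a component of $(\Gamma)_R$ is called a
\textit{cluster}. Under Assumption \ref{assumption_cluster} each cluster is
finite, but clusters may be arbitrarily large and their points arbitrarily
close. Our purpose is to give a simpler proof of the main theorem of
\cite{Ka-Mi-Na}.

\begin{theorem}[{Kaminaga--Mine--Nakano \cite[Theorem 3]{Ka-Mi-Na}}]
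\label{theorem_main}
If $d\in\{1,2,3\}$ and $\Gamma$ satisfies Assumption
\ref{assumption_cluster}, then $H_{\Gamma,\alpha}$ is self-adjoint for every
real sequence $\alpha$.
\end{theorem}

\noindent
The theorem covers bounded displacements of a lattice and almost every
Poisson configuration. It underlies the study of the corresponding random
operators in \cite{Ka-Mi-Na,Ka-Mi-Na2}.

For $d=2,3$, the only earlier proof known to us is the original one. It
derives (\ref{expansion}) from von Neumann's extension theory and explicit
deficiency elements, and computes a Green formula for functions of bounded
support by boundary integrals. It then shows that such functions form a
core. This step needs a sequence of cut-off functions adapted to the
clusters, and an interior elliptic estimate whose constant is uniform along
the sequence.

We replace all these steps by one identity. Let $k$ be the fundamental
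solution of $-\Delta$, truncated smoothly inside $B_R(0)$, so that
$-\Delta k=\delta+\rho$ with a test function $\rho$. If
$-\Delta u=f+\sum_\gamma q_\gamma\delta_\gamma$ with $u,f\in L^2$, then
\begin{equation}
\label{key}
u-\sum_{\gamma\in\Gamma}q_\gamma k(\cdot-\gamma)=k*f-\rho*u .
\end{equation}
The right hand side belongs to $H^2(\mathbb{R}^d)$, whatever the size of the
$q_\gamma$. On the left, terms from different clusters have disjoint
supports. This gives (\ref{expansion}), and also a Green formula with no
restriction on supports, so nothing has to be approximated. The core
property becomes a consequence (Corollary \ref{corollary_core}).

The ingredients have a long history. Convolution with a truncated
fundamental solution is the parametrix method of distribution theory
\cite[Chapter VI]{Sc}. Writing $u$ as a regular part plus a sum of Green
functions, with a symmetric matrix relating the boundary values, is standard
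for point interactions \cite{Al-Ge-Ho-Ho}. Malamud--Schm\"udgen \cite{Ma-Sc}
obtain in this way a Green formula on all of $D(H_{\Gamma,\max})$ for $d=3$
and $d_*>0$. They use that the functions $e^{-|x-\gamma|}/|x-\gamma|$ form a
Riesz basis of their closed span, and show that this fails when $d_*=0$.
Truncated singular functions occur in \cite[Proposition 10]{Ka-Mi-Na}, with
supports shrunk until they are disjoint. Our point is to use the
\textit{same} truncation at every $\gamma$ and to allow overlaps within a
cluster, so that the sum is a convolution. The final step, testing the
adjoint at one point of $\Gamma$ at a time, is as in
\cite[Proposition 11]{Ka-Mi-Na}.

Section 2.1 establishes (\ref{key}) for arbitrary $\Gamma$. Section 2.2
brings in Assumption \ref{assumption_cluster} and proves Theorem
\ref{theorem_main}. We use only textbook facts on distributions,
convolutions and the Fourier transform (see \cite{Ho}).

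We fix some notation. We abbreviate $T=H_{\Gamma,\max}$ and
$H=H_{\Gamma,\alpha}$. The symbol $\Delta$ always means the distributional
Laplacian on the whole of $\mathbb{R}^d$, and $L^p$, $H^{\pm2}$ are the
Lebesgue and Sobolev spaces on $\mathbb{R}^d$. With
$(u,v)=\int\overline{u}v\,dx$, we put
\[
[u,v]:=(u,Tv)-(Tu,v)\qquad(u,v\in D(T)).
\]
Then $[u,v]=-\overline{[v,u]}$, and $[u,v]=0$ for $u,v\in H^2$. For each
$\gamma\in\Gamma$ we choose a real $\zeta_\gamma\in C_0^\infty(\mathbb{R}^d)$
which equals $1$ near $\gamma$ and satisfies
$\Gamma\cap\supp\zeta_\gamma=\{\gamma\}$.

\section{Self-adjointness}
\subsection{Decomposition of the operator domain}
Let $\mathcal{M}$ be the space of all $u\in D(T)$ such that
\begin{equation}
\label{charge}
-\Delta u=Tu+\sum_{\gamma\in\Gamma}q_\gamma(u)\delta_\gamma
\end{equation}
for some complex numbers $q_\gamma(u)$, where $\delta_\gamma$ is the Dirac
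mass at $\gamma$. It contains $H^2$, on which every $q_\gamma$ vanishes.

\begin{lemma}
\label{lemma_charge}
If $d=2,3$, then $\mathcal{M}=D(T)$. If $d=1$, then $\mathcal{M}$ consists
of the continuous functions in $D(T)$, and
$q_\gamma(u)=u'(\gamma-0)-u'(\gamma+0)$.
\end{lemma}
\begin{proof}
Let $u\in D(T)$. The distribution $\zeta_\gamma(-\Delta u-Tu)$ is supported
in $\{\gamma\}$, so it equals $p(-i\nabla)\delta_\gamma$ for a polynomial
$p$ \cite[Theorem 2.3.4]{Ho}. It also belongs to $H^{-2}$, that is,
$p(\xi)/(1+|\xi|^2)\in L^2$. For $d\geq2$ this forces $p$ to be constant.

For $d=1$, the one-sided limits of $u$ and $u'$ exist because $u''$ is
square integrable on $\mathbb{R}\setminus\Gamma$. The claim follows from the
jump formula
\begin{equation}
\label{jump}
-u''-Tu=\sum_{\gamma\in\Gamma}
\Bigl(\bigl(u'(\gamma-0)-u'(\gamma+0)\bigr)\delta_\gamma
+\bigl(u(\gamma-0)-u(\gamma+0)\bigr)\delta_\gamma'\Bigr).
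\end{equation}
\end{proof}

Let $G(x)$ be $-|x|/2$, $-(2\pi)^{-1}\log|x|$ or $(4\pi|x|)^{-1}$ for
$d=1,2,3$ respectively, so that $-\Delta G=\delta$. Given $R>0$, take a real
even $\eta\in C_0^\infty(B_R(0))$ equal to $1$ near $0$, and put
$k=\eta G$. Then
\[
-\Delta k=\delta+\rho,\qquad \rho\in C_0^\infty(B_R(0)).
\]
Both $k$ and $\rho$ are real and even, and they lie in $L^1\cap L^2$ since
$d\leq3$. For $\gamma\in\Gamma$, the translates $k_\gamma=k(\cdot-\gamma)$
and $\rho_\gamma=\rho(\cdot-\gamma)$ satisfy $k_\gamma\in D(T)$ and
$Tk_\gamma=\rho_\gamma$. For $u\in\mathcal{M}$ we define
\[
u_\sing:=\sum_{\gamma\in\Gamma}q_\gamma(u)k_\gamma,\qquad
u_\reg:=u-u_\sing .
\]
The sum is locally finite, so there is no question of convergence.

\begin{proposition}
\label{proposition_regular}
For every $u\in\mathcal{M}$, the function $u_\reg$ belongs to $H^2$ and is
continuous, and $u_\reg(\gamma)=[k_\gamma,u]$ for all $\gamma\in\Gamma$.
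\end{proposition}
\begin{proof}
Since $k$ has compact support, we may convolve (\ref{charge}) with $k$, and
$k*(-\Delta u)=(-\Delta k)*u$. This gives $u+\rho*u=k*Tu+u_\sing$. Hence
\[
u_\reg=k*Tu-\rho*u,\qquad
-\Delta u_\reg=Tu+\rho*Tu+(\Delta\rho)*u .
\]
Both functions are in $L^2$ because $L^1*L^2\subset L^2$, so $u_\reg\in H^2$
by the Fourier transform. A convolution of two $L^2$ functions is
continuous. Evaluating the first formula at $\gamma$, we get
$u_\reg(\gamma)=(k_\gamma,Tu)-(\rho_\gamma,u)=[k_\gamma,u]$.
\end{proof}

In particular, each $u\in\mathcal{M}$ has the boundary values
\begin{equation}
\label{bvalue}
b_\gamma(u):=\lim_{x\to\gamma}\bigl(u(x)-q_\gamma(u)G(x-\gamma)\bigr)
=u_\reg(\gamma)+\sum_{\gamma'\neq\gamma}k(\gamma-\gamma')q_{\gamma'}(u).
\end{equation}
For $d=1$ we have $b_\gamma(u)=u(\gamma)$. For $d=2,3$ we have proved
(\ref{expansion}), with $u_{\gamma,1}=b_\gamma(u)$, and with
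$u_{\gamma,0}=-q_\gamma(u)/(2\pi)$ and $u_{\gamma,0}=q_\gamma(u)/(4\pi)$
respectively. By Lemma \ref{lemma_charge}, the definition (\ref{bc})
therefore reads
\begin{equation}
\label{domain}
D(H)=\{u\in\mathcal{M}\,;\
\sigma_\gamma b_\gamma(u)=\tau_\gamma q_\gamma(u)
\mbox{ for all }\gamma\in\Gamma\},
\end{equation}
where $(\sigma_\gamma,\tau_\gamma)=(-\alpha_\gamma,1)$ for $d=1$, and
$(\sigma_\gamma,\tau_\gamma)=(1,\alpha_\gamma)$ for $d=2,3$.

\subsection{Proof of Theorem \ref{theorem_main}}
From now on Assumption \ref{assumption_cluster} is in force, and $k$ is
constructed with the radius $R$ given there.

\begin{proposition}
\label{proposition_green}
For all $u,v\in\mathcal{M}$,
\begin{equation}
\label{green}
[u,v]=\sum_C\sum_{\gamma\in C}
\Bigl(\overline{q_\gamma(u)}\,b_\gamma(v)
-\overline{b_\gamma(u)}\,q_\gamma(v)\Bigr),
\end{equation}
where the outer sum runs over the clusters $C$ and converges absolutely.
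\end{proposition}
\begin{proof}
By Proposition \ref{proposition_regular}, $u_\sing=u-u_\reg\in D(T)$. So the
function
\[
\overline{u_\sing}\,Tv-\overline{Tu_\sing}\,v
=\sum_{\gamma\in\Gamma}\overline{q_\gamma(u)}\,(k_\gamma Tv-\rho_\gamma v)
\]
is integrable. The term with index $\gamma$ is supported in $B_R(\gamma)$.
Thus the function vanishes outside $(\Gamma)_R$, and each component of
$(\Gamma)_R$ carries exactly the finitely many terms of its own cluster.
Integrating over one component at a time, we obtain
\begin{equation}
\label{singular}
[u_\sing,v]
=\sum_C\sum_{\gamma\in C}\overline{q_\gamma(u)}\,[k_\gamma,v]
=\sum_C\sum_{\gamma\in C}\overline{q_\gamma(u)}\,v_\reg(\gamma),
\end{equation}
with absolutely convergent outer sum. We apply (\ref{singular}) also to the
pair $v,u_\reg$, noting that $u_\reg\in H^2$ is its own regular part. Since
$[u_\reg,v_\reg]=0$,
\[
[u,v]=[u_\sing,v]-\overline{[v_\sing,u_\reg]}
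=\sum_C\sum_{\gamma\in C}
\Bigl(\overline{q_\gamma(u)}\,v_\reg(\gamma)
-\overline{u_\reg(\gamma)}\,q_\gamma(v)\Bigr).
\]
Now $k(\gamma-\gamma')=0$ if $\gamma$ and $\gamma'$ lie in different
clusters. So by (\ref{bvalue}), the inner sum here differs from the one in
(\ref{green}) by the finite sum
\[
\sum_{\gamma,\gamma'\in C,\ \gamma\neq\gamma'}k(\gamma-\gamma')
\Bigl(\overline{q_\gamma(u)}\,q_{\gamma'}(v)
-\overline{q_{\gamma'}(u)}\,q_\gamma(v)\Bigr),
\]
which vanishes because $k$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
Since $H_{\Gamma,\min}\subset H$, the operator $H$ is densely defined and
$H^*\subset T$. Let $u,v\in D(H)$. By (\ref{domain}), the vectors
$(q_\gamma(u),b_\gamma(u))$ and $(q_\gamma(v),b_\gamma(v))$ are complex
multiples of the same real vector $(\sigma_\gamma,\tau_\gamma)$. Hence every
term of (\ref{green}) vanishes, and $H\subset H^*$.

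Conversely, let $v\in D(H^*)$, so that $[u,v]=0$ for all $u\in D(H)$. If
$d=1$, we take $u=(x-\gamma)\zeta_\gamma\in D(H)$, and (\ref{jump}) applied
to $v$ gives $0=[u,v]=v(\gamma-0)-v(\gamma+0)$ for each $\gamma\in\Gamma$.
So $v\in\mathcal{M}$ in every dimension, by Lemma \ref{lemma_charge}. Next,
for $\gamma\in\Gamma$ take
\[
u=\zeta_\gamma\cdot\bigl(\sigma_\gamma G(\cdot-\gamma)+\tau_\gamma\bigr)
\in\mathcal{M}.
\]
It has $(q_\gamma(u),b_\gamma(u))=(\sigma_\gamma,\tau_\gamma)$ and vanishes
near the other points of $\Gamma$, so $u\in D(H)$. By (\ref{green}),
\[
0=[u,v]=\sigma_\gamma b_\gamma(v)-\tau_\gamma q_\gamma(v).
\]
Thus $v\in D(H)$, and $H^*=H$.
\end{proof}

The spectral analysis of random point interactions in \cite{Ka-Mi-Na} also
uses the core property \cite[Proposition 12]{Ka-Mi-Na}. We recover it from
the same argument.

\begin{corollary}
\label{corollary_core}
Under Assumption \ref{assumption_cluster}, the compactly supported functions
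in $D(H)$ form a core for $H$.
\end{corollary}
\begin{proof}
Let $H_c$ be the restriction of $H$ to these functions. Then
$H_{\Gamma,\min}\subset H_c$, so $H_c^*\subset T$. The second half of the
preceding proof used only compactly supported $u$, so it shows
$H_c^*\subset H$. Hence $H=H^*\subset H_c^{**}=\overline{H_c}\subset H$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{Al-Ge-Ho-Ho}
S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn and H. Holden,
\textit{Solvable Models in Quantum Mechanics}, 2nd ed.,
AMS Chelsea Publishing, Providence, 2005.

\bibitem{Ho}
L. H\"ormander,
\textit{The Analysis of Linear Partial Differential Operators I}, 2nd ed.,
Springer, Berlin, 1990.

\bibitem{Ka-Mi-Na}
M. Kaminaga, T. Mine and F. Nakano,
A self-adjointness criterion for the Schr\"odinger operator with infinitely
many point interactions and its application to random operators,
Ann. Henri Poincar\'e \textbf{21} (2020), 405--435.
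Statement numbers refer to arXiv:1906.00206.

\bibitem{Ka-Mi-Na2}
M. Kaminaga, T. Mine and F. Nakano,
Integrated density of states for the Poisson point interactions on
$\mathbf{R}^3$, arXiv:2406.02256.

\bibitem{Ko-Ma}
A. Kostenko and M. Malamud,
1-D Schr\"odinger operators with local point interactions on a discrete set,
J. Differential Equations \textbf{249} (2010), 253--304.

\bibitem{Ma-Sc}
M. Malamud and K. Schm\"udgen,
Spectral theory of Schr\"odinger operators with infinitely many point
interactions and radial positive definite functions,
J. Funct. Anal. \textbf{263} (2012), 3144--3194.

\bibitem{Sc}
L. Schwartz, \textit{Th\'eorie des distributions}, Hermann, Paris, 1966.

\bibitem{Ch-St}
C. Shubin Christ and G. Stolz,
Spectral theory of one-dimensional Schr\"odinger operators with point
interactions, J. Math. Anal. Appl. \textbf{184} (1994), 491--516.
\end{thebibliography}
\end{document}
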